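# Guaranteed Coverage and Optimal Accuracy of Interpolated Confidence Bounds for Quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Order statistics provide distribution-free confidence bounds for a quantile, but only at finitely many levels. The usual remedy is to interpolate between adjacent order statistics, with weights due to Hettmansperger and Sheather (1986) and Nyblom (1992), Beran and Hall (1993) or Hutson (1999). These methods have been justified by approximations and simulations, and without further assumptions interpolation provides no new guarantee (Frey and Zhang 2017).

We derive finite-sample guarantees under shape constraints which include all log-concave and all Student distributions. For bi-log-concave distributions, the Beran–Hall interval keeps any nominal level of at least 90% whenever it is defined. Hutson's interval does so under an explicit condition on the sample size. Nyblom's bound violates its level at every sample size, but adding one to a denominator repairs it. The repaired bound has coverage error $O(n^{-3/2})$, uniformly in the distribution. We prove that this rate is optimal among all confidence bounds which are symmetric and monotone functions of the data.

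## 1 Introduction

Suppose that we have ten observations and want a lower 97.5%-confidence bound for the median. The second smallest observation exceeds the median with probability 1.1%, and the third smallest does so with probability 5.5%. A random choice between the two would give exactly 2.5%, see Zieliński and Zieliński (2005). In practice one prefers a fixed point between them. Its error probability depends on the unknown distribution, which leads to two questions. Can the nominal level still be guaranteed? And how close to the nominal level can a non-randomized method come?

In general, let $X_1,\dots,X_n$ be independent with continuous distribution function $F$ and order statistics $X_{(1)}<\dots<X_{(n)}$. We fix $p\in(0,1)$ and write $q:=1-p$ and $\xi:=F^{-1}(p)$. The count $N:=\#\{i:X_i\le\xi\}$ has distribution $\mathrm{Bin}(n,p)$, with weights $b_k:=P(N=k)$. A nominal error probability $\alpha\in[q^n,1-p^n)$ determines $r\in\{1,\dots,n-1\}$ and $I\in[0,1)$ via
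$$\alpha=P(N<r)+I\,b_r .$$
Throughout we put $s:=n-r$. The interpolated lower bounds are
$$L_\lambda:=(1-\lambda)X_{(r)}+\lambda X_{(r+1)},\qquad 0\le\lambda\le1 .$$
The coverage error of any lower bound $L$ is
$$e(L,F):=P_F(L>\xi)-\alpha ,$$
and $L$ is called *valid* on a class of distributions if $e(L,F)\le0$ for all its members.

Upper bounds are obtained by replacing $(X_i,p)$ with $(-X_i,q)$. If $\max(p,q)^n\le\alpha<1/2$, both bounds exist and form an interval with nominal level $1-2\alpha$.

Several weights $\lambda$ have been proposed. Two of them are of the form
$$\lambda(\theta):=\frac{\theta I}{1-I+\theta I},\qquad\theta>0 .$$
Beran and Hall (1993) use $\lambda(1)=I$. Nyblom (1992), extending the proposal of Hettmansperger and Sheather (1986) for the median, uses $\lambda(\theta_0)$ with
$$\theta_0:=\frac{sp}{rq}.$$
A third method, due to Hutson (1999), rests on the fractional order statistics of Stigler (1977). Here $\lambda\in[0,1)$ is chosen such that the distribution $\mathrm{Beta}(r+\lambda,\,s+1-\lambda)$ gives mass $\alpha$ to $(p,1]$.

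The available theory is mainly asymptotic. For smooth $F$, coverage errors $O(n^{-1})$ were established by Beran and Hall (1993) for their method and by Goldman and Kaplan (2017) for Hutson's. The latter authors also give a calibration which reaches $n^{-3/2}$ up to logarithmic factors. Other refinements use the bootstrap (Ho and Lee 2005) or smoothed empirical likelihood (Chen and Hall 1993). On the negative side, Frey and Zhang (2017) showed that for unrestricted $F$, interpolation does not enlarge the set of guaranteed levels. To our knowledge, neither the finite-sample validity of these methods on a large nonparametric class nor the best possible order of the coverage error has been determined.

Section 2 answers the first question for bi-log-concave distributions and their heavy-tailed relatives. The key result is a pair of explicit bounds for the error probability of $L_\lambda$. It leads to a simple weight which is always valid, and to results on the three classical proposals.

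Section 3 answers the second question. The new bound has coverage error $O(n^{-3/2})$, and no symmetric monotone bound attains a better rate. For interpolated bounds we also find the optimal constant. Section 4 returns to the introductory example. All proofs are given in an appendix.

## 2 Finite-sample guarantees

**Shape constraints.** For $v>0$ let $\psi_\gamma(v):=(v^{-\gamma}-1)/\gamma$ if $\gamma>0$, and $\psi_0(v):=-\log v$. Further let $\psi_\gamma(0):=\infty$. We denote by $\mathcal F_\gamma$ the set of continuous distribution functions $F$ such that $\psi_\gamma(F)$ and $\psi_\gamma(1-F)$ are convex on $\mathbb R$. These classes increase with $\gamma$ and are invariant under affine maps, including reflections.

The class $\mathcal F_0$ consists of the bi-log-concave distribution functions of Dümbgen, Kolesnyk and Wilke (2017). It contains all distributions with a log-concave density as well as many multimodal ones. The classes with $\gamma>0$ were studied by Laha, Miao and Wellner (2021). For instance, Student's distribution with $\nu$ degrees of freedom belongs to $\mathcal F_{1/\nu}$.

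**Least favourable distributions.** Since $L_\lambda>\xi$ if $N<r$ and $L_\lambda\le\xi$ if $N>r$,
$$e(L_\lambda,F)=b_r\bigl(J_F(\lambda)-I\bigr),\qquad J_F(\lambda):=P_F(L_\lambda>\xi\mid N=r).\tag{1}$$
Let $H_\gamma\in\mathcal F_\gamma$ be the distribution function of $\psi_\gamma(U)$, with $U$ uniform on $(0,1)$. This is the standard exponential distribution if $\gamma=0$ and a generalized Pareto distribution otherwise. We write $J^+$ for $J_F$ when $F=H_\gamma$, and $J^-$ when $F$ is the reflection of $H_\gamma$.

The following comparison is a version of a classical convexity argument, see Hanson and Koopmans (1964) and Barlow and Proschan (1966).

**Lemma 1.** *For all $F\in\mathcal F_\gamma$ we have $J^-\le J_F\le J^+$. For $0<\lambda\le1$ and $\kappa:=(1-\lambda)/\lambda$,*
$$J^+(\lambda)=\int_0^1\Bigl[1-H_\gamma\bigl(-\kappa\,\psi_\gamma(1+tp/q)\bigr)\Bigr]^s\,r(1-t)^{r-1}\,dt .\tag{2}$$

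The function $J^+$ increases continuously and strictly from $0$ to $1$. Hence $L_\lambda$ is valid on $\mathcal F_\gamma$ if, and only if, $\lambda\le\lambda_{\max}$, where $J^+(\lambda_{\max})=I$. This number can be found by bisection.

**Explicit bounds.** To obtain statements for all sample sizes we need more tractable expressions. Let
$$h(\lambda,\theta):=\frac{\lambda}{\lambda+\theta(1-\lambda)},$$
so that $h(\lambda(\theta),\theta)=I$, and define
$$\theta_*:=\frac{(s-\gamma)p}{rq+1+\gamma p},\qquad\theta^*:=\frac{sp+1+\gamma q}{(r-\gamma)q}.$$

**Theorem 2 (Error probabilities).** *For all $F\in\mathcal F_\gamma$ and $\lambda\in[0,1]$,*
$$J_F(\lambda)\le h(\lambda,\theta_*)\quad\text{if } s>\gamma,\qquad J_F(\lambda)\ge h(\lambda,\theta^*)\quad\text{if } r>\gamma .$$

Together with (1) this has an immediate consequence.

**Corollary 3 (A valid bound).** *If $s>\gamma$, then $L_{\lambda(\theta)}$ is valid on $\mathcal F_\gamma$ for every $\theta\in(0,\theta_*]$. In particular, the weight*
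$$\lambda\Bigl(\frac{sp}{rq+1}\Bigr)$$
*yields a valid bound on $\mathcal F_0$ for all $n$, $p$ and $\alpha\in[q^n,1-p^n)$.*

The latter weight differs from Nyblom's only by the summand $1$ in the denominator.

**The classical proposals.** The three established methods behave quite differently.

**Theorem 4 (Validity of the classical bounds).**

**(a)** *The Beran–Hall bound is valid on $\mathcal F_\gamma$ whenever $np-r\ge1+2\gamma p$. If $\max(p,q)^n\le\alpha$, the two-sided Beran–Hall interval has coverage probability at least $1-2\alpha$ in each of the following cases:*

1. *$F\in\mathcal F_0$ and $\alpha\le0.05$;*
2. *$F\in\mathcal F_\gamma$, $p=1/2$ and $\alpha<2^{-3-\lceil2\gamma\rceil}$.*

**(b)** *Let $\tau:=(s+1)p/(rq)$. Hutson's bound is valid on $\mathcal F_\gamma$ whenever $\tau>1$ and $\theta_*\ge(\tau-1)/\log\tau$. This is the case if*
$$rq\ge2+2\gamma\quad\text{and}\quad np-r\ge7+8\gamma .$$

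**(c)** *If $I>0$, Nyblom's bound satisfies $e(L_{\lambda(\theta_0)},H_0)>0$, so it is not valid on $\mathcal F_0$. If $p=1/2$ and $F\in\mathcal F_0$ is symmetric, its coverage error is nonnegative for $\lambda(\theta_0)\ge1/2$ and nonpositive for $\lambda(\theta_0)\le1/2$. For Gaussian $F$ and $\lambda(\theta_0)>1/2$ it is strictly positive.*

By part (a), the 95% Beran–Hall interval for the median is valid on $\mathcal F_1$, which includes the Cauchy distribution. For fixed $p$ and $\alpha<1/2$, the difference $np-r$ grows like $\sqrt n$. So part (b) applies from a sample size on which depends only on $p$, $\alpha$ and $\gamma$.

## 3 Coverage errors

**An upper bound.** Theorem 2 also limits the extent to which a bound can be conservative.

**Corollary 5.** *If $r,s>\gamma$ and $\theta_*\le\theta\le\theta^*$, then*
$$\sup_{F\in\mathcal F_\gamma}\bigl|e(L_{\lambda(\theta)},F)\bigr|\le\frac{b_r}{4}\log\frac{\theta^*}{\theta_*}.$$

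For fixed $p,\alpha,\gamma$ we have $b_r=O(n^{-1/2})$ and $\log(\theta^*/\theta_*)=O(n^{-1})$. Thus both Nyblom's bound and the valid bound $L_{\lambda(\theta_*)}$ have coverage error $O(n^{-3/2})$, uniformly on $\mathcal F_\gamma$.

**A lower bound.** One might hope to do better with more order statistics or with nonlinear interpolation. We call a Borel function $L:\mathbb R^n\to[-\infty,\infty]$ *symmetric* if it is invariant under permutations of its arguments, and *monotone* if it is nondecreasing in each of them. This includes all linear combinations of order statistics with nonnegative weights, as well as inverted sign tests smoothed with a nonnegative kernel of fixed bandwidth. No equivariance is required.

Let $F_+,F_-\in\mathcal F_0$ have the quantile functions
$$Q_+(u):=-q\log\frac{1-u}{q},\qquad Q_-(u):=p\log\frac up .$$
These are an exponential and a reflected exponential distribution. Both have $\xi=0$ and density $1$ at $\xi$.

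**Theorem 6 (Lower bound).** *Let $D:=b_r\min(I,1-I)$ and $\bar b:=\max_kb_k$. Every symmetric monotone bound $L$ satisfies*
$$\max\bigl\{|e(L,F_+)|,\,|e(L,F_-)|\bigr\}\ \ge\ \frac{\min(p,q)\,D^2}{630\,n\,\bar b}.$$

Here $D$ is the distance from $\alpha$ to the nearest level attained by a single order statistic. If $I$ stays away from $0$ and $1$, then $D$ and $\bar b$ are both of order $n^{-1/2}$. Consequently, **the minimax coverage error of symmetric monotone bounds over $\mathcal F_\gamma$ is of exact order $n^{-3/2}$**, and a valid bound attains this order.

The condition on $I$ cannot be dropped, because $X_{(r)}$ is exact if $I=0$. Additional smoothness near the quantile does not help, because $F_+$ and $F_-$ are analytic there.

**Sharp constants.** For interpolated bounds the leading terms can be identified. Let $\Phi$ and $\phi$ denote the standard Gaussian distribution function and density, and put
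$$\Delta_n:=\frac{I(1-I)\,\phi(\Phi^{-1}(\alpha))}{(npq)^{3/2}} .$$

**Theorem 7 (Asymptotic coverage errors).** *Fix $p$ and $\gamma$. The following equations hold up to terms $O(n^{-2})$, uniformly for $\alpha$ in compact subsets of $(0,1)$. Suprema and infima are over $F\in\mathcal F_\gamma$.*
$$\begin{aligned}
\min_{\lambda}\,\sup_F|e(L_\lambda,F)|&=(1+\gamma)\Delta_n/2,\\
\sup_F|e(L_{\lambda_{\max}},F)|&=(1+\gamma)\Delta_n,\\
\sup_F|e(L_{\lambda(\theta_*)},F)|&=(2-I+\gamma+\gamma p)\Delta_n,\\
\sup_Fe(L_{\lambda(\theta_0)},F)&=(I+\gamma p)\Delta_n,\\
\inf_Fe(L_{\lambda(\theta_0)},F)&=-(1-I+\gamma q)\Delta_n .
\end{aligned}$$

Thus validity costs a factor $2$ in the maximal coverage error. Using the explicit weight $\lambda(\theta_*)$ in place of $\lambda_{\max}$ costs at most another factor $2$.

## 4 A numerical example

Let $n=10$, $p=1/2$ and $\alpha=0.025$. Then $r=2$, $s=8$ and $I=14.6/45$. For $\gamma=0$ we have $\theta_0=4$ and $\theta_*=2$, and (2) becomes
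$$J^+(\lambda)=2\int_0^1(1-t)(1+t)^{-8(1-\lambda)/\lambda}\,dt .$$
This gives the following rounded values.

| Method | Weight $\lambda$ | Maximal error probability on $\mathcal F_0$ |
|---|---|---|
| Order statistic $X_{(2)}$ | 0 | 1.1% |
| Beran–Hall | 0.32 | 1.6% |
| Hutson | 0.47 | 2.0% |
| Corollary 3 | 0.49 | 2.1% |
| Largest valid weight | 0.59 | 2.5% |
| Hettmansperger–Sheather, Nyblom | 0.66 | 2.9% |

The last weight exceeds $1/2$. By Theorem 4(c), the two-sided 95% Hettmansperger–Sheather interval therefore undercovers even for Gaussian data.

Unimodality alone would not yield such guarantees. If $F$ is the equal mixture of the uniform distributions on $[-1,0]$ and $[0,c]$, then for any $\lambda>0$ the error probability tends to $P(N\le 2)\approx5.5\%$ as $c\to\infty$.

## Conclusions and open questions

Under mild shape constraints, interpolation provides guaranteed confidence bounds at all intermediate levels. The weight of Corollary 3 needs no numerical integration, and its coverage error has the best order available to symmetric monotone methods.

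Some points remain open. The condition in Theorem 4(b) is only sufficient, so in small samples Hutson's bound has to be checked with (2). We do not know whether the constants in Theorem 7 remain optimal among all symmetric, monotone and affine equivariant bounds. Finally, Theorem 6 concerns one-sided monotone bounds. It does not cover non-monotone calibrations, nor the cancellation of errors between the two ends of an interval.

## Appendix

We start with two auxiliary results. The first is part of Theorem 4 of Hoeffding (1956).

**Proposition 8.** *Let $S$ be a sum of $n$ independent, possibly degenerate Bernoulli variables with $\mathbb ES=\mu$. For integers $0\le c\le\mu-1$,*
$$P(S\le c)\le P\bigl(\mathrm{Bin}(n,\mu/n)\le c\bigr).$$

The second rests on the cut criterion of Karlin and Novikoff (1963).

**Lemma 9.** *Let $A,B>0$ be independent with continuous distributions and finite means. Suppose that on $[0,\infty)$ the survival function $S_A$ is log-convex and $S_B$ is log-concave. Then for $\kappa>0$,*
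$$P(A>\kappa B)\le\frac{\mathbb EA}{\mathbb EA+\kappa\,\mathbb EB}.$$

**Proof.** Let $A',B'$ be exponential with the same means as $A,B$, all four variables being independent. The function $\log S_B-\log S_{B'}$ is concave and vanishes at $0$. So $S_B-S_{B'}$, which integrates to zero, is nonnegative up to some point $x_0>0$ and nonpositive thereafter. For bounded, continuous and convex $\varphi$ on $[0,\infty)$ with right derivative $\varphi'$, it follows that
$$\mathbb E\varphi(B)-\mathbb E\varphi(B')=\int_0^\infty\bigl(\varphi'(x)-\varphi'(x_0)\bigr)(S_B-S_{B'})(x)\,dx\le0 .$$
The same argument gives $\mathbb E\varphi(A)\ge\mathbb E\varphi(A')$. Since $S_A$ is convex,
$$P(A>\kappa B)=\mathbb ES_A(\kappa B)\le\mathbb ES_A(\kappa B')=1-\mathbb Ee^{-A/(\kappa\mathbb EB)}\le1-\mathbb Ee^{-A'/(\kappa\mathbb EB)} .$$
The last expression equals the asserted bound. ∎

**Proof of Lemma 1.** The function $\Psi:=\psi_\gamma(1-F)$ is convex and nondecreasing, with $\Psi(-\infty)=0<\Psi(\xi)<\infty$. Hence it is strictly increasing where it is positive and finite. In particular, the $p$-quantile is unique, and $L_\lambda>\xi$ implies
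$$(1-\lambda)\Psi(X_{(r)})+\lambda\Psi(X_{(r+1)})\ge\Psi(L_\lambda)>\Psi(\xi).$$
The variables $\Psi(X_i)$ form a sample from $H_\gamma$ with $p$-quantile $\Psi(\xi)$ and the same count $N$. Thus $J_F\le J^+$.

Reflecting the data replaces $(p,r,s,\lambda)$ with $(q,s,r,1-\lambda)$. Because $P(L_\lambda=\xi)=0$, it replaces $J_F(\lambda)$ with $1-J_F(\lambda)$. This gives $J_F\ge J^-$.

Now let $F=H_\gamma$, and write $X_i=\psi_\gamma(1-U_i)$ with uniform variables $U_i$. Given $N=r$,
$$U_{(r+1)}=1-qe^{-E/s}\quad\text{and}\quad U_{(r)}=pe^{-E'/r}$$
with independent standard exponential variables $E,E'$. Put $y:=p/q$ and
$$f(u):=\psi_\gamma(e^{-u}),\qquad g(u):=-\psi_\gamma\bigl(1+y(1-e^{-u})\bigr).$$
Since $\psi_\gamma(v)-\psi_\gamma(q)=q^{-\gamma}\psi_\gamma(v/q)$, we have $X_{(r+1)}-\xi=q^{-\gamma}f(E/s)$ and $\xi-X_{(r)}=q^{-\gamma}g(E'/r)$. Hence
$$J^+(\lambda)=P\bigl(f(E/s)>\kappa\,g(E'/r)\bigr).\tag{3}$$
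The survival function of $f(E/s)$ is $(1-H_\gamma)^s$, and $1-e^{-E'/r}$ has density $r(1-t)^{r-1}$ on $(0,1)$. This yields (2). ∎

**Proof of Theorem 2.** We may assume $0<\lambda<1$. We have $f(0)=g(0)=0$ and
$$f'(u)=e^{\gamma u},\qquad g'(u)=ye^{-u}\bigl(1+y(1-e^{-u})\bigr)^{-\gamma-1}.$$
So $f$ is convex and $g$ is concave. Consequently $A:=f(E/s)$ has the log-convex survival function $\exp(-sf^{-1})$, and $B:=g(E'/r)$ has the log-concave survival function $\exp(-rg^{-1})$. Here $g^{-1}:=\infty$ beyond the range of $g$.

From $1+y(1-e^{-u})\le e^{yu}$ we obtain
$$ye^{-cu}\le g'(u)<y\quad\text{for }u>0,\qquad c:=1+(1+\gamma)y=\frac{1+\gamma p}{q}.\tag{4}$$
Therefore
$$\mathbb EA=\frac1{s-\gamma},\qquad\mathbb EB=\int_0^\infty g'(u)e^{-ru}\,du\ge\frac{y}{r+c}=\frac{p}{rq+1+\gamma p}.$$
Thus $\mathbb EB/\mathbb EA\ge\theta_*$, and Lemmas 1 and 9 give
$$J_F(\lambda)\le(1+\kappa\theta_*)^{-1}=h(\lambda,\theta_*).$$
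Applied to the reflected data, this inequality reads $1-J_F(\lambda)\le h(1-\lambda,1/\theta^*)=1-h(\lambda,\theta^*)$. ∎

**Proof of Theorem 4.** *Part (a).* Since $sp-rq=np-r$, the condition $np-r\ge1+2\gamma p$ is equivalent to $\theta_*\ge1$, and it implies $s>\gamma$. So Corollary 3 applies. The assumptions of cases 1 and 2 are invariant under reflection, so it suffices to verify the condition for the lower bound.

In case 1 we have $2^{-n}\le\alpha\le0.05$, whence $n\ge5$. Moreover $r\le n-2$. Otherwise $b_{n-1}=1-P(N<r)-p^n\ge0.9$, contradicting $b_{n-1}\le(1-1/n)^{n-1}\le1/2$.

Suppose that $m:=r+1>np$. Then $2\le m\le n-1$ and
$$\alpha\ge P(N\le m-2)\ge P\bigl(\mathrm{Bin}(n,m/n)\le m-2\bigr).$$
We apply Proposition 8 with $S\sim\mathrm{Bin}(4,1/2)$ if $m=2$, and with $S\sim m-3+\mathrm{Bin}(4,3/4)$ if $m\ge3$. In both cases $S$ is a sum of $n$ Bernoulli variables with mean $m$. This gives $\alpha\ge1/16$ or $\alpha\ge13/256$, respectively. Both numbers exceed $0.05$. Hence $np-r\ge1$.

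In case 2 let $j:=\lceil2\gamma\rceil$. If $n\le2r+1+j$, then Proposition 8 with $S\sim r-1+\mathrm{Bin}(j+3,1/2)$ yields
$$\alpha\ge P\bigl(\mathrm{Bin}(2r+1+j,1/2)\le r-1\bigr)\ge2^{-j-3},$$
contrary to the assumption. Thus $n/2-r\ge1+j/2\ge1+\gamma$.

*Part (b).* Let $\lambda$ be Hutson's weight. The case $\lambda=0$ is trivial. Otherwise let $V\sim\mathrm{Beta}(\lambda,1-\lambda)$ be independent of a uniform sample $U_1,\dots,U_n$. By the aggregation property of Dirichlet distributions,
$$(1-V)U_{(r)}+VU_{(r+1)}\sim\mathrm{Beta}(r+\lambda,\,s+1-\lambda).$$
This variable exceeds $p$ with probability $\alpha$. As in (1), it follows that
$$I=P\Bigl(Vq(1-e^{-E/s})>(1-V)p(1-e^{-E'/r})\Bigr)\ge P\bigl(VB>(1-V)A\bigr),$$
where now $A:=pE'/r$ and $B:=q(1-e^{-E/s})$. These variables satisfy the assumptions of Lemma 9, with $\mathbb EA/\mathbb EB=\tau$. Conditioning on $V$ gives
$$I\ge\mathbb E\,h(V,\tau)=\frac{\tau\,\mathbb E\bigl(V+\tau(1-V)\bigr)^{-1}-1}{\tau-1}=\frac{\tau^\lambda-1}{\tau-1}.$$
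Here we used Euler's integral $\mathbb E(V+\tau(1-V))^{-1}=\tau^{\lambda-1}$.

Write $\ell:=(\log\tau)/2$ and $\omega(x):=\sinh(x)/x$. The last fraction equals $h(\lambda,\theta)$ with
$$\theta=\frac{\lambda(\tau-\tau^\lambda)}{(1-\lambda)(\tau^\lambda-1)}=\sqrt\tau\,\frac{\omega((1-\lambda)\ell)}{\omega(\lambda\ell)}\le\sqrt\tau\,\omega(\ell)=\frac{\tau-1}{\log\tau}\le\theta_* .$$
Hence $J_F(\lambda)\le h(\lambda,\theta_*)\le h(\lambda,\theta)\le I$.

For the sufficient condition put $u:=rq$ and $d:=np-r>0$, so that $\tau=(u+d+p)/u>1$. We have $(\tau-1)/\log\tau\le(1+\tau)/2$, and the inequality $\theta_*\ge(1+\tau)/2$ is equivalent to
$$d(u-1-\gamma p)\ge u(2+p+4\gamma p)+p(1+\gamma p).$$
If $u\ge2+2\gamma$, the left side is at least $du/2$ and the right side is at most $u(7/2+4\gamma)$. So $d\ge7+8\gamma$ suffices.

*Part (c).* Let $\lambda=\lambda(\theta_0)$. We may assume $I>0$, since otherwise the coverage error vanishes. For $F=H_0$, (3) and (4) show that
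$$J_F(\lambda)>P(E/s>\kappa yE'/r)=h(\lambda,\theta_0)=I .$$

If $p=1/2$ and $F\in\mathcal F_0$ is symmetric, then $|X_1-\xi|$ has a log-concave survival function. It is therefore distributed as $G(E)$, with $G$ concave and strictly increasing and $G(0)=0$. Thus
$$J_F(\lambda)=P\bigl(G(E/s)>\kappa G(E'/r)\bigr),\qquad I=P\bigl(G(E/s)>G(\kappa E'/r)\bigr).$$
The assertions follow because $G(\kappa t)\ge\kappa G(t)$ for $\kappa\le1$, and the reverse holds for $\kappa\ge1$. In the Gaussian case $G$ is strictly concave, so the inequality is strict for $t>0$ and $0<\kappa<1$. ∎

**Proof of Corollary 5.** Let $\lambda=\lambda(\theta)$. Both $J_F(\lambda)$ and $I=h(\lambda,\theta)$ lie between $h(\lambda,\theta^*)$ and $h(\lambda,\theta_*)$. The claim follows from (1) and $|\partial h/\partial\log\theta|=h(1-h)\le1/4$. ∎

**Proof of Theorem 6.** The idea is that a small error at both distributions forces the event $\{L>0\}$ to be close to an event $\{N<k_0\}$. This is impossible if $\alpha$ is far from all binomial levels.

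Denote the maximum in the theorem by $\varepsilon$, and assume $D>0$. Let $U_1,\dots,U_n$ be independent and uniform, let $N=\#\{i:U_i\le p\}$, and define
$$R_\pm:=\bigl\{L\bigl(Q_\pm(U_1),\dots,Q_\pm(U_n)\bigr)>0\bigr\}.$$
Since $Q_-(u)\le u-p\le Q_+(u)$, we have $R_-\subset R_+$ and $P(R_+\setminus R_-)\le2\varepsilon$.

Put $Y_i:=-\log((1-U_i)/q)$ if $U_i>p$, and $Y_i:=-\log(U_i/p)$ otherwise. These variables are independent, standard exponential, and independent of the set $\{i:U_i\le p\}$. Let
$$a:=\frac{\min(p,q)\,D}{16\,n\,\bar b}\le1,\qquad\delta:=\frac a3,\qquad\Omega:=\{\min_iY_i>a\},$$
and $\pi_k^\pm:=P(R_\pm\mid\Omega,N=k)$. By symmetry of $L$, these probabilities do not change if we specify which $k$ of the $U_i$ lie below $p$. By monotonicity of $L$, they are nonincreasing in $k$.

*Step 1.* We show that
$$\pi_k^+-\pi_k^-\ge\frac\delta4\min(\pi_k^-,1-\pi_k^-).\tag{5}$$
Condition on $\Omega$ and on $\{i:U_i\le p\}=\{1,\dots,k\}$. Then $Y_i=a+W_i$ with independent standard exponential variables $W_i$, and
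$$1-e^{-Y_i}\le\frac{1-e^{-a}}{a}\,Y_i\le(1-\delta)Y_i\le a+e^{-\delta}W_i .$$
For $0\le t\le\delta$ define
$$Z_i(t):=\begin{cases}-p(a+e^{-t}W_i)&\text{if } i\le k,\\ q(a+e^{t-\delta}W_i)&\text{if } i>k.\end{cases}$$
For $i\le k$ we have $Q_-(U_i)=Z_i(0)$ and $Q_+(U_i)\ge-p(1-e^{-Y_i})\ge Z_i(\delta)$. For $i>k$ we have $Q_+(U_i)=Z_i(\delta)$ and $Q_-(U_i)\le q(1-e^{-Y_i})\le Z_i(0)$.

Let $\chi_t$ be the indicator of $\{L(Z(t))>0\}$ and $\pi(t):=\mathbb E\chi_t$. Then $\pi_k^-\le\pi(0)$ and $\pi(\delta)\le\pi_k^+$. Differentiating the scaled exponential densities gives
$$\pi'(t)=\sum_{i\le k}\mathbb E\bigl[\chi_t(1-W_i)\bigr]+\sum_{i>k}\mathbb E\bigl[\chi_t(W_i-1)\bigr].$$

Fix all $W_j$ with $j\ne i$. Up to a null set, $\chi_t$ is the indicator of $\{W_i<w\}$ if $i\le k$, and of $\{W_i>w\}$ if $i>k$, for some $w\in[0,\infty]$. In both cases the conditional expectation of the $i$-th summand equals $we^{-w}$, read as $0$ if $w=\infty$. This is at least the conditional variance $e^{-w}(1-e^{-w})$ of $\chi_t$.

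By the Efron–Stein inequality (Efron and Stein 1981, Steele 1986), the variance of a function of independent variables is at most the sum of these expected conditional variances. Hence
$$\pi'\ge\pi(1-\pi),$$
an analogue of the inequality of Moore and Shannon (1956) for reliability functions. Integrating it yields $\pi_k^+\ge h(\pi_k^-,e^{-\delta})$, so
$$\pi_k^+-\pi_k^-\ge\pi_k^-(1-\pi_k^-)(1-e^{-\delta}).$$
This implies (5), because $1-e^{-\delta}\ge\delta/2$.

*Step 2.* Let $k_0$ be the smallest $k$ with $\pi_k^-<1/2$, or $k_0:=n+1$ if there is none. Define
$$M_1:=R_-\cap\{N\ge k_0\},\qquad M_2:=R_-^c\cap\{N<k_0\},\qquad M:=M_1\cup M_2 .$$
Then $P(M\mid\Omega,N=k)=\min(\pi_k^-,1-\pi_k^-)$, and (5) gives
$$P(M\cap\Omega)\le\frac4\delta\,P(R_+\setminus R_-)\le\frac{8\varepsilon}{\delta}.\tag{6}$$

Outside $\Omega$, some $U_i$ lies in the interval $K:=[pe^{-a},1-qe^{-a}]$ of length $1-e^{-a}$. Fix $i$ and all $U_j$ with $j\neq i$. If $M_1$ occurs for some value $U_i\in K$, then $R_-\cap\{N\ge k_0-1\}$ occurs for all values of $U_i$ to the right of $K$. These values have probability $qe^{-a}$. Therefore
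$$P(M_1,\,U_i\in K)\le\frac{e^a-1}{q}\bigl(P(M_1)+\bar b\bigr).$$
Moving $U_i$ to the left of $K$ gives the same inequality for $M_2$, with $p$ in place of $q$. Summing over $i$ and using $e^a-1\le2a$ and $D\le\bar b/2$, we obtain
$$P(M\setminus\Omega)\le\frac{D}{8\bar b}\bigl(P(M)+2\bar b\bigr)\le\frac{P(M)}{16}+\frac D4 .\tag{7}$$

*Step 3.* We have $P(M)\ge|P(R_-)-P(N<k_0)|\ge D-\varepsilon$. Together with (6) and (7),
$$\frac{15}{16}(D-\varepsilon)\le\frac{8\varepsilon}{\delta}+\frac D4 .$$
Hence $11D/16\le9\varepsilon/\delta$, that is,
$$\varepsilon\ge\frac{11\min(p,q)\,D^2}{6912\,n\,\bar b}.$$
Since $6912/11<630$, the theorem follows. ∎

**Proof of Theorem 7.** Let $\sigma^2:=npq$ and $z:=\Phi^{-1}(\alpha)$. The Berry–Esseen theorem and the local limit theorem for binomial distributions give
$$r=np+z\sigma+O(1),\qquad b_r=\phi(z)/\sigma+O(n^{-1}).\tag{8}$$

We first expand $J^+(\lambda)$ uniformly in $\lambda\in(0,1)$, in terms of $x:=h(\lambda,\theta_0)$. Write
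$$f(u)=ue^{\rho_1(u)},\qquad g(u)=yue^{-\rho_2(u)}.$$
By $f'(u)=e^{\gamma u}$ and (4), we have $0\le\rho_1(u)\le\gamma u$ and $0\le\rho_2(u)\le cu$. Together with Taylor's formula at $0$, this shows that
$$\rho_1(u)=\gamma u/2+O(u^2),\qquad\rho_2(u)=cu/2+O(u^2)$$
uniformly in $u>0$.

In (3) write $E=T(1-W)$ and $E'=TW$, where $W$ is uniform on $(0,1)$ and independent of $T\sim\mathrm{Gamma}(2)$. Given $T$, the event in (3) is $\{W<w\}$, where $w=w(T)\in(0,1)$ solves
$$\log\frac{w}{1-w}=\log\frac{x}{1-x}+\rho_1\Bigl(\frac{T(1-w)}{s}\Bigr)+\rho_2\Bigl(\frac{Tw}{r}\Bigr).$$
The logistic function has bounded first and second derivatives. So $w=x+O(T/n)$, and then
$$w=x+x(1-x)\,\frac T2\Bigl(\frac{\gamma(1-x)}{s}+\frac{cx}{r}\Bigr)+O(T^2/n^2).$$
Taking expectations and using (8) gives the first of the following expansions. The second follows by reflection.
$$\begin{aligned}
J^+(\lambda)&=x+x(1-x)(x+\gamma p)/\sigma^2+O(n^{-3/2}),\\
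J^-(\lambda)&=x-x(1-x)(1-x+\gamma q)/\sigma^2+O(n^{-3/2}).
\end{aligned}\tag{9}$$
Both hold trivially for $\lambda\in\{0,1\}$.

By (1) and Lemma 1, the supremum and infimum of $e(L_\lambda,F)$ are $b_r(J^+(\lambda)-I)$ and $b_r(J^-(\lambda)-I)$. For $\lambda=\lambda(\theta_0)$ we have $x=I$, which proves the last two assertions.

Both $J^+$ and $J^-$ increase continuously from $0$ to $1$. The maximal absolute error is therefore smallest when $J^+(\lambda)+J^-(\lambda)=2I$, and it then equals $b_r(J^+-J^-)(\lambda)/2$. For $\lambda=\lambda_{\max}$ it equals $b_r(J^+-J^-)(\lambda)$. In both cases (9) implies $x=I+O(n^{-1})$ and
$$(J^+-J^-)(\lambda)=(1+\gamma)I(1-I)/\sigma^2+O(n^{-3/2}).$$
This proves the first two assertions.

Finally, $\log(\theta_0/\theta_*)=(1+2\gamma p)/\sigma^2+O(n^{-3/2})$. So for $\lambda=\lambda(\theta_*)$,
$$x=I-I(1-I)(1+2\gamma p)/\sigma^2+O(n^{-3/2}).$$
This bound is valid, so its maximal absolute error is $b_r(I-J^-(\lambda))$. Now (9) gives the third assertion. ∎
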